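\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{example}[thm]{Example}

\newcommand{\noin}{\noindent}
\newcommand{\kay}{\mathbb{K}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\oo}{\overline}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\epi}{\mathrm{epi}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\mob}{\mbox{\rm m\"{o}b}}

\begin{document}

\title{Exact semisimplicity criteria for the deformations of the subgroup category and the biset category}
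\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noin The deformed subgroup category and the deformed biset category of Barker and \"{O}\u{g}\"{u}t are known to be locally semisimple when the parameters are algebraically independent. We give an explicit necessary and sufficient condition for each of them, valid for any set of finite groups, any parameters and any coefficient field. In characteristic zero, the two conditions coincide. We also give a product formula for the Gram determinants.

\smallskip
\noin 2020 {\it Mathematics Subject Classification:} Primary 19A22, Secondary 16B50, 20D30.

\smallskip
\noin {\it Keywords:} twisted category algebra, double Burnside algebra, degree function, Gram matrix, chief factor.
\end{abstract}

\section{Introduction}

Subgroups of direct products can be composed as relations, and we shall study two algebras built on that operation. All our groups are finite. Given $U\leq F\times G$ and $V\leq G\times H$, the {\bf star product} $U*V$ consists of the pairs $(f,h)$ such that $(f,g)\in U$ and $(g,h)\in V$ for some $g$. Let ${}^\bullet U$ and $U^\bullet$ be the projections of $U$ to $F$ and $G$. Let ${}_\bullet U=\{f:(f,1)\in U\}$ and $U_\bullet=\{g:(1,g)\in U\}$.

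Fix a non-empty set $\cK$ of groups and a field $\kay$ of any characteristic. A {\bf degree function} is an isomorphism invariant function $\ell$ on groups such that $\ell(1)=1$ and $\ell(G)=\ell(N)\ell(G/N)$ whenever $N\unlhd G$. Its values on the simple groups can be chosen freely. Given a degree function $\ell$ with values in $\kay$, let $\Lambda$ be the algebra with a basis element $s_U$ for each $F,G\in\cK$ and $U\leq F\times G$, and with multiplication
$$s_Us_V=\ell(U_\bullet\cap{}_\bullet V)\,s_{U*V}\;.$$
Given a degree function $\kappa$ with values in $\kay$, let $\Gamma$ be the algebra with a basis element $d_U$ for each conjugacy class of such subgroups, and with multiplication
$$d_Ud_V=\sum_{U^\bullet g\,{}^\bullet V\subseteq G}\kappa(U_\bullet\cap{}^g({}_\bullet V))\,d_{U*{}^{(g,1)}V}\;.$$
In both algebras, the product is zero when the middle groups differ. Whenever $\Gamma$ is under discussion, we take $\ell(G)=|G|\kappa(G)$. The case $\kappa=1$ is the $\kay$-linear biset category on $\cK$. Either algebra is called {\bf locally semisimple} provided the algebra arising from each finite subset of $\cK$ is semisimple.

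Barker--\"{O}\u{g}\"{u}t \cite{BO20} considered these algebras in characteristic zero, with $\ell(G)$ non-zero and dependent only on $|G|$. Their main theorem says that $\Lambda$, and hence $\Gamma$, is locally semisimple when the values $\ell(C_p)$ are algebraically independent. They settled the case $\cK=\{C_p\}$ exactly, and \"{O}\u{g}\"{u}t \cite{Ogu21} treated its fibred analogue.

A stronger sufficient condition comes from Knop \cite{Kno07}, since $\Lambda$ is a full subcategory of his tensor envelope of the category of groups. Writing $\mob$ for the M\"{o}bius function of the subgroup lattice, define
$$\omega(L,N)=\sum_{S\leq L\,:\,SN=L}\mob(S,L)\,\ell(S\cap N)\;,\qquad\varphi(L)=\omega(L,L)$$
for $N\unlhd L$. By \cite[6.1, 8.3]{Kno07}, the whole envelope is semisimple, in characteristic zero, if and only if $\omega(L,N)\neq0$ for all groups $L$ and all $N$. See also \cite[Section 2]{Kno22}. Knop's method gives sufficient conditions for an individual object $G$ too, but it requires $\varphi$ to be non-zero on the subgroups of $G\times E$ for proper subquotients $E$ of $G$. That is more than is necessary. For $G=C_{p^2}$, it excludes the semisimple case $\ell(C_p)=p$.

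We now state the exact condition. A {\bf section} of $\cK$ is a group isomorphic to a subquotient of a member of $\cK$. Let $\lambda$ be the universal degree function, whose values on the simple groups are independent indeterminates over $\ZZ$. Suppose a group $X$ has a unique minimal normal subgroup $A$, and $A$ is non-abelian. Let $\gamma(X)$ be the number of automorphisms of $X$ acting trivially on $X/A$, and put
$$X_k=\{(x_1,\ldots,x_k)\in X^k:x_1A=\cdots=x_kA\}\;.$$
The {\bf critical polynomials} of $\cK$ are the following.

\smallskip
\noin{\bf (a)} $\lambda(C_p)$, where some member of $\cK$ has a Sylow $p$-subgroup with non-trivial Frattini subgroup.

\smallskip
\noin{\bf (b)} $\lambda(A)-q^r|Z^1(H,A)|$, where $A$ is a simple $\ZZ H$-module, $A\rtimes H$ is a section of $\cK$, $q=|\End_H(A)|$, and $r\geq0$ is any integer such that $H$ has a normal subgroup isomorphic to $A^r$ as an $H$-module. Here $Z^1$ denotes the group of $1$-cocycles.

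\smallskip
\noin{\bf (c)} $\omega(X,A)-m\gamma(X)$, with $\omega$ calculated for $\lambda$, where $X$ and $A$ are as in the definition of $X_k$, the group $X_k$ is a section of $\cK$, and $m$ is an integer with $0\leq m\leq2k-2$.

\begin{thm}\label{1.1}
The algebra $\Lambda$ is locally semisimple if and only if $|\Aut(E)|\neq0$ in $\kay$ for every section $E$ of $\cK$ and no critical polynomial of $\cK$ vanishes at $\ell$.
\end{thm}

Under the hypotheses of \cite{BO20}, only (b) and (c) matter. The range in (c) is analogous to the singular range of the partition algebra, for which see Martin--Saleur \cite{MS94}.

To {\bf reduce} a critical polynomial, we replace each indeterminate $\lambda(S)$ by $|S|\lambda(S)$ and then divide by the greatest common divisor of the coefficients.

\begin{thm}\label{1.2}
The algebra $\Gamma$ is locally semisimple if and only if $|\Out(E)|\neq0$ in $\kay$ for every section $E$ of $\cK$ and no reduced critical polynomial of $\cK$ vanishes at $\kappa$.
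\end{thm}

The case $\kappa=1$ is the criterion of Bouc and Barker for the biset category; see \cite{Bar08} and \cite[Section 7]{Rog19}. Part (1) of the next result is the converse of \cite[1.3]{BO20}. Part (2) answers the question at the end of \cite[Section 6]{BO20}.

\begin{cor}\label{1.3}
{\bf (1)} Suppose the orders of the members of $\cK$ are non-zero in $\kay$. Then $\Gamma$ is locally semisimple if and only if $\Lambda$ is.

\noin{\bf (2)} Over any field, each of $\Lambda$ and $\Gamma$ is locally semisimple if and only if all of its objects have semisimple endomorphism algebras.
\end{cor}

In Section 2, we express semisimplicity in terms of some Gram matrices. After preparation in Section 3, we show in Section 4 that a minimal singular Gram matrix involves only epimorphisms whose kernels lie in the socle. That allows us, in Section 5, to run Knop's trace argument with fibre products in place of direct products, so that only the critical polynomials intervene. In Section 6, we construct a null vector for each critical polynomial. These vectors have non-negative coordinates, so they survive the passage to $\Gamma$. The three results above are deduced in Section 7. Section 8 evaluates the Gram determinants. Section 9 gives examples, one of which answers the question in \cite[Section 8]{BO20}.

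\section{Semisimplicity and Gram matrices}

We begin with some notation. For any groups $F$ and $G$, not necessarily in $\cK$, let $\Lambda(F,G)$ be the space with basis $\{s_U:U\leq F\times G\}$, called the {\bf square basis}. The multiplication is associative by \cite{Kno07}. As for $\Gamma$, over a $\QQ$-algebra, the calculation in \cite[9.3]{BO20} applies unchanged to any degree function. It shows that sending $d_U$ to $\sum_{x\in F\times G}s_{{}^xU}/|F||U|$ is a multiplicative injection. Specialization from the universal case gives associativity over any field.

Interchanging the factors gives an anti-involution $x\mapsto x^\circ$. We call $U\leq F\times G$ {\bf subdirect} when ${}^\bullet U=F$ and $U^\bullet=G$. The {\bf thorax} of $U$ is the group ${}^\bullet U/{}_\bullet U\cong U^\bullet/U_\bullet$. By the Butterfly Lemma, the thorax of $U*V$ is a section of the thorax of $U$ and of the thorax of $V$; see \cite[2.6]{BO20}.

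Let $\epi(E,L)$ be the set of epimorphisms $E\leftarrow L$. Let $\cX(E,G)$ be the set of epimorphisms $\phi:E\leftarrow B_\phi$ with $B_\phi\leq G$. We write $s_\phi\in\Lambda(E,G)$ for the basis element associated with the graph $\{(\phi(b),b):b\in B_\phi\}$. Given $\phi\in\cX(E,F)$ and $\psi\in\cX(E,G)$, let
$$[\phi,\psi]=\{(f,g)\in B_\phi\times B_\psi:\phi(f)=\psi(g)\}\;.$$
Then $s_{[\phi,\psi]}=s_\phi^\circ s_\psi$. By Goursat's Theorem, the subgroups with thorax $E$ correspond in this way to the $\Aut(E)$-orbits of pairs $(\phi,\psi)$.

For $x\in\Lambda(E,E)$, let $\partial(x)$ be the coefficient of the identity $s_{\Delta(E)}$ with respect to the square basis. Define a symmetric bilinear form on $\kay\cX(E,G)$ by
$$\langle\phi,\psi\rangle=\partial(s_\phi s_\psi^\circ)\;.$$
The value is $\ell(\ker\phi\cap\ker\psi)$ if $\phi$ and $\psi$ agree on $B_\phi\cap B_\psi$ and map it onto $E$. Otherwise it is zero. Write $\langle\,,\rangle_\kappa$ for the same form with $\kappa$ in place of $\ell$.

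Let $\oo{\cX}(E,G)$ be the set of $G$-conjugacy classes in $\cX(E,G)$. The group $\Inn(E)$ acts trivially on it. Define a form on $\kay\oo{\cX}(E,G)$ by
$$(\phi\,|\,\psi)=\sum_{B_\phi gB_\psi\subseteq G}\;\sum_{\iota\in\Inn(E)}\langle\phi,\iota\,{}^g\psi\rangle_\kappa\;.$$
For $\kappa=1$, forms of this kind go back to Bouc \cite{Bou96}. A double coset which contributes to the sum has size $|B_\phi||B_\psi|/(|E|\,|\ker\phi\cap\ker{}^g\psi|)$. So, in characteristic zero,
\begin{equation}\label{average}
(\phi\,|\,\psi)=\frac{|E||\Inn(E)|}{|B_\phi||B_\psi|}\sum_{g\in G}\langle\phi,{}^g\psi\rangle\;.
\end{equation}

The following lemma is a variant of Munn's criterion for semigroup algebras \cite{Mun55}.

\begin{lem}\label{2.1}
Let a group $H$ act on a non-empty finite set $\cX$, preserving a bilinear form on $\kay\cX$. Let $\cA$ be the algebra whose basis is the set of $H$-orbits $[x,y]$ in $\cX\times\cX$, with
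$$[x,y][x',y']=\sum_{h\in H}\langle y,hx'\rangle[x,hy']\;.$$
Then $\cA$ is semisimple if and only if the form is non-degenerate and $|H|\neq0$ in $\kay$.
\end{lem}

\begin{proof}
Let $\rho[x,y]$ be the sum of the conjugates, by all $h\in H$, of the linear map $v\mapsto\langle y,v\rangle x$. Then $\rho:\End_H(\kay\cX)\leftarrow\cA$ is a homomorphism between algebras of equal dimension, and $a[x',y']=[\rho(a)x',y']$ for $a\in\cA$. If the two conditions hold, then $\rho$ is surjective and Maschke's Theorem applies.

Conversely, suppose $\cA$ is semisimple. Since $\ker\rho$ has square zero, $\rho$ is bijective. The identity map is in the image, so the form is non-degenerate. Let $x\in\cX$ have stabilizer $H_x$ and orbit $O$. The $(x,x)$-entry of every element of the image is a multiple of $|H_x|$, so $|H_x|\neq0$ in $\kay$. Also $|O|\neq0$ in $\kay$, since otherwise the all-ones matrix would span a nilpotent ideal of the semisimple corner algebra $\End_H(\kay O)$.
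\end{proof}

\begin{pro}\label{2.2}
Let $G$ run over $\cK$ and let $E$ run over the sections of $G$.

\noin{\bf (1)} $\Lambda$ is locally semisimple if and only if each $|\Aut(E)|$ is non-zero in $\kay$ and the form on each $\kay\cX(E,G)$ is non-degenerate.

\noin{\bf (2)} $\Gamma$ is locally semisimple if and only if each $|\Out(E)|$ is non-zero in $\kay$ and the form on each $\kay\oo{\cX}(E,G)$ is non-degenerate.
\end{pro}

\begin{proof}
We may assume that $\cK$ is finite. List the sections up to isomorphism, by non-decreasing order. The basis elements with thorax in an initial segment of the list span an ideal. The algebra is semisimple if and only if each quotient of consecutive ideals is. Modulo terms with thorax smaller than $E$,
$$s_{[\phi,\psi]}s_{[\phi',\psi']}=s_\phi^\circ(s_\psi s_{\phi'}^\circ)s_{\psi'}\equiv\sum_{\alpha\in\Aut(E)}\langle\psi,\alpha\phi'\rangle\,s_{[\phi,\alpha\psi']}\;.$$
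Using this with $\kappa$ in place of $\ell$ and summing over double cosets,
$$d_{[\phi,\psi]}d_{[\phi',\psi']}\equiv\sum_{\alpha\in\Out(E)}(\psi\,|\,\alpha\phi')\,d_{[\phi,\alpha\psi']}\;.$$
Now apply Lemma \ref{2.1} to $\Aut(E)$ acting on $\bigsqcup_G\cX(E,G)$ and to $\Out(E)$ acting on $\bigsqcup_G\oo{\cX}(E,G)$.
\end{proof}

To decompose the forms, we use the {\bf round basis} $t_I=\sum_{U\leq I}\mob(U,I)s_U$, as in \cite{BD13, BO20, Kno21}. For $L\leq F$, write $e_L=t_{\Delta(L)}$. For $S\leq F$ and $U\leq F\times G$, we have $s_{\Delta(S)}s_U=s_{U\cap(S\times G)}$. By M\"{o}bius inversion, $e_Lt_I$ is $t_I$ when ${}^\bullet I=L$ and is zero otherwise. A similar rule holds on the right. So the $e_L$ are orthogonal idempotents, and $e_Fs_Ue_G$ is the sum of the $t_I$ over those $I\leq U$ that are subdirect in $F\times G$. Thus, as $I$ runs over the subdirect subgroups, the $t_I$ and the $e_Fs_Ie_G$ are two bases for $e_F\Lambda(F,G)e_G$. Furthermore,
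\begin{equation}\label{absorb}
s_\phi e_L=e_Es_\phi e_L\qquad\mbox{for }\phi\in\epi(E,L)\;.
\end{equation}

We define the {\bf Gram matrix} $M_E^L$, indexed by $\epi(E,L)$, by
\begin{equation}\label{gram}
M_E^L(\phi,\psi)=\partial(s_\phi e_Ls_\psi^\circ)=\sum_S\mob(S,L)\,\ell(S\cap\ker\phi)
\end{equation}
where $S$ runs over the subgroups on which $\phi$ and $\psi$ agree and are surjective. This matrix is symmetric. It is the identity matrix when $L\cong E$. It differs from the matrix $T_E^L$ of \cite{BO20}, as we shall see in Section 9.

For $\phi\in\cX(E,G)$, let $\tilde\phi=\sum_S\mob(S,B_\phi)\,\phi|_S$, summed over the $S\leq B_\phi$ with $\phi(S)=E$. This change of basis is unitriangular and commutes with $G$-conjugation. Modulo terms with smaller thorax, it replaces $s_\phi$ with $s_\phi e_{B_\phi}$. Hence
\begin{equation}\label{blocks}
\langle\tilde\phi,\tilde\psi\rangle=
\begin{cases}M_E^L(\phi,\psi)&\mbox{if }B_\phi=B_\psi=L,\\0&\mbox{if }B_\phi\neq B_\psi.\end{cases}
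\end{equation}

\section{The relative totient function}

This section collects the properties of $\omega$ that we shall need. We shall often use Hall's observation that $\mob(S,L)=0$ unless $S$ is an intersection of maximal subgroups of $L$, in which case $S$ contains the Frattini subgroup $\Phi(L)$. The first equality in the next lemma is in Knop \cite[Section 4]{Kno21}.

\begin{lem}\label{3.1}
Let $\pi\in\epi(D,L)$ have kernel $Y$. Then $s_\pi e_Ls_\pi^\circ=\omega(L,Y)e_D$. Consequently:

\noin{\bf (1)} $M_E^L(\phi\pi,\psi\pi)=\omega(L,Y)M_E^D(\phi,\psi)$ for $\phi,\psi\in\epi(E,D)$.

\noin{\bf (2)} $\omega(L,N)=\omega(L,Y)\omega(L/Y,N/Y)$ for $Y\leq N\unlhd L$. In particular, $\varphi(L)=\omega(L,Y)\varphi(D)$.

\noin{\bf (3)} $M_E^L(\phi,\psi)=\omega(L,\ker\phi\cap\ker\psi)\,\mob(\Delta(E),(\phi,\psi)(L))$ for $\phi,\psi\in\epi(E,L)$.
\end{lem}

\begin{proof}
We have $s_\pi e_Ls_\pi^\circ=\sum_S\mob(S,L)\ell(S\cap Y)s_{\Delta(\pi(S))}$. Left multiplication by $e_D$ fixes this element, by (\ref{absorb}), and kills the terms with $\pi(S)\neq D$. That gives the equality and part (1). Part (2) is the case $\phi=\psi$. For part (3), apply part (1) to the two projections of $D=(\phi,\psi)(L)\leq E\times E$.
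\end{proof}

A {\bf group over $Q$} is a group equipped with an epimorphism to $Q$. For groups $L$ and $E$ over $Q$, we write $L\times_QE$ for the fibre product and $\epi_Q(E,L)$ for the set of epimorphisms commuting with the maps to $Q$.

Let $X$ have a unique minimal normal subgroup $A$, with $A$ non-abelian. For a group $P$ over $X/A$, let $k(P)$ be the number of kernels of elements of $\epi_{X/A}(X,P)$. Each such kernel belongs to exactly $\gamma(X)$ of those epimorphisms. The normal subgroups of $X_k$ contained in $A^k$ are the products of coordinate factors, so $k(X_k)=k$.

\begin{lem}\label{3.2}
If $k=k(P)\geq1$, then $X_k$ is a quotient of $P$.
\end{lem}

\begin{proof}
Choose $\rho_1,\ldots,\rho_k\in\epi_{X/A}(X,P)$ with distinct kernels. Inductively, for $1<i\leq k$, suppose $(\rho_1,\ldots,\rho_{i-1})$ maps $P$ onto $X_{i-1}$, with kernel $N$. Then $\rho_i(N)$ is $1$ or $A$. It cannot be $1$, because $k(X_{i-1})=i-1$. So $(\rho_1,\ldots,\rho_i)$ maps $P$ onto $X_i$.
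\end{proof}

For $\ell(G)=|G|^d$, the next formulas are those of Gasch\"{u}tz \cite{Gas59} and Detomi--Lucchini \cite{DL03}. We supply a proof for arbitrary $\ell$.

\begin{lem}\label{3.3}
Let $A$ be a minimal normal subgroup of $L$.

\noin{\bf (1)} If $A$ is abelian, then $\omega(L,A)=\ell(A)-|Z^1(L/A,A)|$ when $A$ has a complement, and $\omega(L,A)=\ell(A)$ otherwise.

\noin{\bf (2)} If $A$ is non-abelian and $X=L/C_L(A)$, then $\omega(L,A)=\omega(X,A)-(k(L)-1)\gamma(X)$.
\end{lem}

\begin{proof}
In case (1), the proper supplements to $A$ are the complements, and they are maximal subgroups. The formula follows.

In case (2), $L\cong X\times_{X/A}L/A$. By M\"{o}bius inversion, any supplement $S$ to $A$ in $L$ satisfies $\ell(S\cap A)=\sum_T\omega(T,T\cap A)$, summed over the supplements $T\leq S$. For a supplement $Y$ to $A$ in $X$, let $f(Y)$ be the sum of $\omega(T,T\cap A)$ over the supplements $T\leq L$ with image $Y$. Taking $S$ to be the preimage of $Y$ gives $\ell(Y\cap A)=\sum_{Y'\leq Y}f(Y')$. Inverting, $f(X)=\omega(X,A)$.

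If $T$ has image $X$, then $T\cap A$ is normal in $TC_L(A)=L$. So either $T=L$, or $T$ is the graph of an element of $\epi_{X/A}(X,L/A)$. Therefore $f(X)=\omega(L,A)+k(L/A)\gamma(X)$. Finally, $k(L/A)=k(L)-1$, because the only kernel not containing $A$ is $C_L(A)$.
\end{proof}

\section{Reduction to the socle}

We shall factorize the Gram matrices along a series that is preserved by epimorphisms.

Let $R_0(L)=L$. Let $R_{i+1}(L)$ be the intersection of $R_i(L)$ with all the $Y$ such that $R_i(L)/Y$ is a chief factor of $L$. This series descends to $1$. The lattice of normal subgroups is modular, so $R_{i+1}(L)$ is the smallest normal subgroup $Y$ of $L$ such that $Y\leq R_i(L)$ and $R_i(L)/Y$ is a product of minimal normal subgroups of $L/Y$.

Every $\phi\in\epi(E,L)$ satisfies $\phi(R_i(L))=R_i(E)$. Indeed, arguing inductively, one inclusion comes from taking preimages of chief factors. The other comes from taking images of products of minimal normal subgroups.

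\begin{lem}\label{4.1}
Let $E$ be a quotient of $L$, and let $R=R_i$. Let $D$ run, up to isomorphism, over the quotients of $L$ that have $E$ as a quotient and satisfy
$$|R(D)|=|R(E)|\;,\qquad|D:R(D)|=|L:R(L)|\;.$$
If all the matrices $M_E^D$ and $M_D^L$ are invertible, then so is $M_E^L$.
\end{lem}

\begin{proof}
Every $\phi_1\in\epi(D,L)$ has kernel contained in $R(L)$. Every $\phi_2\in\epi(E,D)$ is injective on $R(D)$. Hence $\ker\phi_1=\ker(\phi_2\phi_1)\cap R(L)$. Conversely, for any $\phi\in\epi(E,L)$, the group $L/(\ker\phi\cap R(L))$ is isomorphic to one of the $D$. So composition yields an isomorphism
$$\kay\,\epi(E,L)\cong\bigoplus_D\kay\,\epi(E,D)\otimes_{\kay\Aut(D)}\kay\,\epi(D,L)\;.$$
It suffices to show that this identifies the operator $M_E^L$ with $\bigoplus_DM_E^D\otimes M_D^L$.

We claim that, if $T\leq D$ satisfies $\phi_2(T)=E$ and $\mob(T,D)\neq0$, then $T\geq R(D)$. We may assume that $T$ is maximal. If $T\not\geq R(D)$, then $T$ maps onto $D/R(D)$, so $R(T)\leq R(D)$. But $R(T)$ maps onto $R(E)$. Hence $R(T)=R(D)$, a contradiction.

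Now let $\phi=\phi_2\phi_1$ factorize through $D$ and let $\psi=\psi_2\psi_1$ factorize through $D'$. Write $s_{\phi_1}e_Ls_{\psi_1}^\circ=\sum_Ic_Is_I$, where $I$ runs over the subgroups of $(\phi_1,\psi_1)(L)$. Then ${}_\bullet I\leq\phi_1(\ker\psi_1)\leq R(D)$. By (\ref{absorb}),
$$M_E^L(\phi,\psi)=\sum_Ic_I\,\partial(s_{\phi_2}e_D\,s_I\,e_{D'}s_{\psi_2}^\circ)\;.$$
Only subdirect subgroups $I$ contribute. Suppose ${}_\bullet I\neq1$, and consider a non-zero term $\mob(T,D)s_{\phi_2}s_{\Delta(T)}s_I$ of $s_{\phi_2}e_Ds_I$. It is a multiple of some $s_U$. Either ${}^\bullet U\leq\phi_2(T)<E$ or, by the claim, ${}_\bullet U\geq\phi_2({}_\bullet I)\neq1$. In both cases, $U$ has thorax smaller than $E$. So $I$ does not contribute.

Since $|D|=|D'|$, the remaining $I$ are graphs of isomorphisms. Thus $M_E^L(\phi,\psi)=0$ unless $D=D'$, in which case
$$M_E^L(\phi,\psi)=\sum_{\theta\in\Aut(D)}M_E^D(\phi_2,\psi_2\theta^{-1})\,M_D^L(\phi_1,\theta\psi_1)\;.$$
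That is the required matrix entry.
\end{proof}

Join $\phi$ and $\psi$ by an edge when $M_E^L(\phi,\psi)\neq0$. The matrix $M_E^L$ is block diagonal, with one block for each connected component of this graph.

\begin{pro}\label{4.2}
Suppose $\varphi$ is non-zero on every section of $\cK$, but $M_E^L$ is singular for some section $L$. Choose such $L$ and $E$ with $|L|/|E|$ minimal, and choose a component $\cC$ whose block is singular. Let $Z$ be the product of the kernels of the elements of $\cC$, and let $Q=L/Z$. Then:

\noin{\bf (1)} $Z$ is contained in the socle of $L$.

\noin{\bf (2)} $\ker\phi\cap\Phi(L)=1$ for all $\phi\in\cC$.

\noin{\bf (3)} $E$ can be made a group over $Q$ in such a way that $\cC\subseteq\epi_Q(E,L)$.
\end{pro}

\begin{proof}
Let $\phi\in\cC$. The groups $D$ in Lemma \ref{4.1} have order $|L:\ker\phi\cap R_i(L)|$. By minimality, this order is $|E|$ or $|L|$, for every $i$. So there exists $i$ such that $\ker\phi\leq R_i(L)$ and $\ker\phi\cap R_{i+1}(L)=1$. Then $\ker\phi$ embeds $L$-equivariantly in the socle of $L/R_{i+1}(L)$. Part (1) follows.

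If $M_E^L(\phi,\psi)\neq0$, then $\phi$ and $\psi$ agree on a subgroup which contains $\Phi(L)$ and maps onto $E$. So they induce the same map $Q\leftarrow E$, which proves part (3). It also follows that $Y=\ker\phi\cap\Phi(L)$ is independent of $\phi\in\cC$. By Lemma \ref{3.1}, $\omega(L,Y)\neq0$ and the block on $\cC$ is $\omega(L,Y)$ times a block of $M_E^{L/Y}$. Minimality forces $Y=1$.
\end{proof}

\section{Sufficiency of the criterion}

In this section and the next, $\kay$ has characteristic zero.

Define a linear form on $\Lambda(G,G)$ by $\tr(s_U)=\ell(U\cap\Delta(G))$. For $U,V\leq F\times G$, we have
$$\tr(s_U^\circ s_V)=\ell({}_\bullet(U\cap V))\,\ell((U\cap V)^\bullet)=\ell(U\cap V)=\sum_{I\leq U\cap V}\varphi(I)\;.$$
Hence $\tr(xy)=\tr(yx)$ and, by M\"{o}bius inversion,
\begin{equation}\label{trace}
\tr(t_I^\circ t_J)=\delta_{I,J}\,\varphi(I)\;.
\end{equation}
The use of this diagonalization to prove semisimplicity is due to Knop \cite{Kno07}. The next lemma is an adaptation of his argument to groups over $Q$.

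\begin{lem}\label{5.1}
Let $L$ and $E$ be groups over $Q$ with $\epi_Q(E,L)\neq\emptyset$. Suppose $\varphi(I)\neq0$ for every subdirect $I\leq L\times_QE$. Then the principal submatrix of $M_E^L$ on $\epi_Q(E,L)$ is invertible.
\end{lem}

\begin{proof}
We argue by induction on $|E|$. Let $\cE$ be the algebra, with unity $e_E$, spanned by the $e_Es_Ue_E$ for subdirect $U\leq E\times_QE$. Filter $\cE$ as in Proposition \ref{2.2}, regarding each thorax $D$ as a group over $Q$. The quotient belonging to $D$ is the algebra of Lemma \ref{2.1} for the set $\epi_Q(D,E)$, the group $\Aut_Q(D)$ and the form given by $M_D^E$.

If $|D|=|E|$, then that form is the identity matrix. Suppose $|D|<|E|$. Taking preimages under epimorphisms $E\leftarrow L$ and $D\leftarrow E$ over $Q$, we see that every subdirect subgroup of $E\times_QD$ is a quotient of a subdirect subgroup of $L\times_QE$. By Lemma \ref{3.1}(2) and induction, the form is non-degenerate. Therefore $\cE$ is semisimple. In particular, the ideal $\cE_<$ spanned by the basis elements with thorax smaller than $E$ has a unity element $u$.

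Suppose $(x_\psi)$ is a non-zero null vector of the submatrix. Put
$$x=\sum_\psi x_\psi\,e_Ls_\psi^\circ e_E\;,\qquad w=x-xu\;.$$
Then $w\neq0$, because $xu$ involves only thoraxes smaller than $E$. Let $y=e_Es_Ue_L$ with $U\leq E\times_QL$ subdirect. If ${}_\bullet U\neq1$, then $yx\in\cE_<$. If ${}_\bullet U=1$, then $U$ is the graph of some $\phi\in\epi_Q(E,L)$ and, modulo $\cE_<$,
$$yx\equiv\sum_{\alpha\in\Aut_Q(E)}\sum_\psi M_E^L(\alpha^{-1}\phi,\psi)\,x_\psi\,e_Es_\alpha e_E=0\;.$$
In both cases, $yw=yx-yxu=0$.

Write $w=\sum_Iw_It_I$, summed over the subdirect $I\leq L\times_QE$. Each $t_I^\circ$ is a linear combination of the elements $y$. By (\ref{trace}), $w_I\varphi(I)=\tr(t_I^\circ w)=0$. So $w=0$, a contradiction.
\end{proof}

\begin{pro}\label{5.2}
If no critical polynomial of $\cK$ vanishes at $\ell$, then $M_E^L$ is invertible for every section $L$ of $\cK$ and every quotient $E$ of $L$.
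\end{pro}

\begin{proof}
First consider a section $P$ of a direct product of members of $\cK$. Suppose $A$ is a minimal normal $p$-subgroup of $P$ with no complement. Gasch\"{u}tz's splitting theorem says that an abelian normal $p$-subgroup has a complement whenever it has one in a Sylow $p$-subgroup. So the Sylow $p$-subgroups of $P$ are not elementary abelian, and $\lambda(C_p)$ is critical. Hence, in this situation,
\begin{equation}\label{frattini}
\omega(P,A)=\ell(A)\neq0\;.
\end{equation}
Combining this with Lemmas \ref{3.2} and \ref{3.3}, and using the critical polynomials with $r=0$ or $m=k-1$, we see that $\omega(L,A)\neq0$ for every minimal normal subgroup $A$ of every section $L$. By Lemma \ref{3.1}(2), $\varphi$ is non-zero on every section.

Suppose the conclusion fails. Take $L$, $E$, $\cC$, $Z$, $Q$ as in Proposition \ref{4.2}. The principal submatrix on $\epi_Q(E,L)$ has a singular block. We shall contradict Lemma \ref{5.1} by showing that $\varphi(I)\neq0$ for every subdirect $I\leq L\times_QE$.

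Let $V$ be the kernel of $Q\leftarrow E$. Then $V=\phi(Z)$ for each $\phi\in\cC$, so $V$ lies in the socle of $E$. Since $I_\bullet\leq V$, we can write $I_\bullet=A_1\times\cdots\times A_n$ as a product of minimal normal subgroups of $E$. Let $P_j=I/(1\times A_{j+1}\cdots A_n)$. Then $P_0\cong L$ and
$$\varphi(I)=\varphi(L)\prod_{j=1}^n\omega(P_j,A_j)\;.$$
Fix $j$ and write $A=A_j$. We must show that $\omega(P_j,A)\neq0$.

Suppose $A$ is abelian. Then $V$ centralizes $A$, so $A$ is a simple $Q$-module. Let $q=|\End_Q(A)|$, and let $r\geq1$ be the multiplicity of $A$ in $V$. There is a non-zero $L$-equivariant homomorphism $A\leftarrow Z$. It is non-zero on $\ker\phi$ for some $\phi\in\cC$. So $\ker\phi$ contains a normal subgroup $A'$ of $L$ isomorphic to $A$ as a module. Since $A'\not\leq\Phi(L)$, we have $L\cong A\rtimes H$ where $H=L/A'$. Since $Z/A'$ lies in the socle of $H$ and maps onto $V$, the group $H$ has a normal subgroup isomorphic to $A^r$.

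Whenever a normal subgroup $N$ of a group $P$ over $Q$ acts trivially on $A$, we have an exact sequence of vector spaces over the field $\End_Q(A)$,
\begin{equation}\label{inflate}
\Hom_P(N,A)\leftarrow Z^1(P,A)\leftarrow Z^1(P/N,A)\leftarrow0\;.
\end{equation}
Apply this to $H\leftarrow L$ and to $L\leftarrow P_{j-1}$. The multiplicity of $A$ is $1$ in the first kernel. It is at most $r-1$ in the second kernel $A_1\cdots A_{j-1}$. So $|Z^1(P_{j-1},A)|=q^{r'}|Z^1(H,A)|$ with $0\leq r'\leq r$. If $A$ has a complement in $P_j$, then $\omega(P_j,A)$ is the value of a critical polynomial of type (b). Otherwise, (\ref{frattini}) applies.

Now suppose $A$ is non-abelian. Let $\rho$ be the canonical map from $E$ onto $X=E/C_E(A)\cong P_j/C_{P_j}(A)$. Since $\rho(V)=A$, it induces an epimorphism $X/A\leftarrow Q$. So all the groups over $Q$ become groups over $X/A$. Under any epimorphism $X\leftarrow I$, the kernels of the two projections of $I$ are sent to commuting normal subgroups of $X$, one of which must be trivial. Therefore
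$$1\leq k(P_j)\leq k(I)\leq k(L)+k(E)\;.$$
Let $\phi\in\cC$. The map $\rho\phi$ is non-trivial on $Z$, so it is non-trivial on $\ker\psi$ for some $\psi\in\cC$. Hence its kernel is not among the $k(E)$ kernels obtained by pulling back along $\psi$. Thus $k(E)\leq k(L)-1$, and $0\leq k(P_j)-1\leq2k(L)-2$. By Lemmas \ref{3.2} and \ref{3.3}, $\omega(P_j,A)$ is the value of a critical polynomial of type (c).
\end{proof}

\section{Necessity of the criterion}

We call a non-empty set $\cC\subseteq\epi(E,L)$ a {\bf null set} provided $\sum_{\psi\in\cC}M_E^L(\phi,\psi)=0$ for all $\phi\in\epi(E,L)$. For instance, if $\varphi(L)=0$, then $\epi(1,L)$ is a null set. We shall obtain a null set from each vanishing critical polynomial.

Let $A$ be a simple $\ZZ E$-module, and let $q=|\End_E(A)|$. Define $z(E)$ by $|Z^1(E,A)|=q^{z(E)}$. The product of all the normal subgroups of $E$ that are isomorphic to $A$ as modules has the form $A^{r(E)}$. Put $h(E)=z(E)+r(E)$.

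\begin{lem}\label{6.1}
If $n\geq1$ and $\ell(A)=q^{h(E)+n-1}$, then $\epi(E,A^n\rtimes E)$ contains a null set.
\end{lem}

\begin{proof}
Write $L=A^n\rtimes E$, and let $V\cong A^{r(E)}$ be the above normal subgroup of $E$. Let $\cC$ be the set of split epimorphisms $E\leftarrow L$ whose kernel is isomorphic to $A^n$ as an $E$-module. Fix $\phi\in\cC$, with kernel $N$.

Let $S$ be a supplement to $N$. Then $S\cap N$ is a submodule of $N$. Choose a complementary submodule $N'\cong A^j$, so that $L=N'\rtimes S$. The subgroups containing $S$ correspond to the submodules of $N'$, whence $\mob(S,L)=(-1)^jq^{j(j-1)/2}$. The homomorphisms $\psi:E\leftarrow L$ extending $\phi|_S$ correspond to the $E$-equivariant homomorphisms $E\leftarrow N'$. Those have image in $V$, and there are $q^{jr(E)}$ of them.

Each such $\psi$ belongs to $\cC$. Indeed, $\psi$ is split because $\phi|_S$ is split, as we see from the isomorphism $S\cong L/N'$. Also, $\phi$ and $\psi$ agree modulo $V$, and $V$ acts trivially on $A$. So they give the same action of $L$ on $A$, and $\ker\psi$ is a submodule of $\phi^{-1}(V)\cong A^{n+r(E)}$ with order $|A|^n$.

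By symmetry of $M_E^L$, it follows that $M_E^L(\phi',\psi)=0$ when $\phi'\notin\cC$ and $\psi\in\cC$. It remains to sum the row of $\phi$. Each submodule of $N$ with quotient $A^j$ is equal to $S\cap N$ for exactly $q^{jz(E)}$ supplements $S$. By (\ref{gram}) and the $q$-binomial theorem,
$$\sum_{\psi\in\cC}M_E^L(\phi,\psi)=\sum_{j=0}^n\binom{n}{j}_{\!q}(-1)^jq^{j(j-1)/2}q^{jh(E)}\ell(A)^{n-j}=\prod_{i=0}^{n-1}\big(\ell(A)-q^{h(E)+i}\big)\;.$$
The last factor is zero.
\end{proof}

\begin{lem}\label{6.2}
Let $X$ have a unique minimal normal subgroup $A$, with $A$ non-abelian. Let $a\geq1$ and $n\in\{1,2\}$. If $\omega(X,A)=(2a+n-1)\gamma(X)$, then $\epi(X_a,X_{a+n})$ is a null set.
\end{lem}

\begin{proof}
Write $E=X_a$, $L=X_{a+n}$ and $\gamma=\gamma(X)$. An epimorphism $E\leftarrow L$ maps the socle $A^{a+n}$ into the socle $A^a$. The two socles have the same index, so the kernel lies in $A^{a+n}$. Thus every epimorphism is a coordinate projection followed by an automorphism, and all the row sums of $M_E^L$ are equal. Let $\phi$ be a coordinate projection.

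The subgroups of $E\times E$ containing $\Delta(E)$ are the groups $E\times_{E/V}E$ with $V\unlhd E$. The number $\mob(\Delta(E),E\times_{E/V}E)$ is $(-1)^j$ when $V$ is a product of $j$ of the $a$ minimal normal subgroups. Otherwise it is zero. Given such a $V$, the $\psi$ satisfying $(\phi,\psi)(L)=E\times_{E/V}E$ are obtained from $\phi$ as follows. The $j$ coordinates belonging to $V$ are replaced by distinct unused coordinates of $L$, each twisted by an automorphism of $X$ acting trivially on $X/A$. There are $\gamma^jn!/(n-j)!$ choices when $j\leq n$, and none otherwise. For each of them, Lemmas \ref{3.1} and \ref{3.3} give
$$M_E^L(\phi,\psi)=(-1)^j\prod_{i=a+j}^{a+n-1}(\omega(X,A)-i\gamma)\;.$$
When $n=1$, the row sum is $a\gamma-a\gamma=0$. When $n=2$, it is $\gamma^2\big((a+1)a-2a^2+a(a-1)\big)=0$.
\end{proof}

\begin{pro}\label{6.3}
Suppose a critical polynomial of $\{G\}$ vanishes at $\ell$. Then, for some section $E$ of $G$, the forms on $\kay\cX(E,G)$ and $\kay\oo{\cX}(E,G)$ are both degenerate.
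\end{pro}

\begin{proof}
We first find a null set $\cC\subseteq\epi(E,L)$ with $L$ a section of $G$.

For type (a), let $L$ be a Sylow $p$-subgroup. Every $S$ with $\mob(S,L)\neq0$ contains $\Phi(L)\neq1$. So $\varphi(L)=0$.

For type (b), we have $\ell(A)=q^m$ with $z(H)\leq m\leq h(H)$. Replace $H$ with a quotient of least order through which the action on $A$ factorizes and for which these inequalities hold. If $m=h(H)$, then Lemma \ref{6.1} applies with $n=1$. Suppose $m<h(H)$. Then $H$ has a normal subgroup $A'\cong A$, which acts trivially on $A$. Put $H'=H/A'$. We have $r(H)\leq r(H')+1$ and, by (\ref{inflate}), $z(H')\leq z(H)\leq z(H')+1$. Minimality gives
$$h(H')<m<h(H)\leq h(H')+2\;.$$
So $m=h(H')+1$ and $z(H)=z(H')+1$. Hence some cocycle on $H$ restricts to an isomorphism $A\leftarrow A'$. Its zeros form a complement to $A'$. Thus $A\rtimes H\cong A^2\rtimes H'$, and Lemma \ref{6.1} applies with $n=2$.

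For type (c), write $m=2a+n-1$ with $a\geq0$ and $n\in\{1,2\}$. Since $m\leq2k-2$, we have $a+n\leq k$, so $X_{a+n}$ is a section. If $a\geq1$, then Lemma \ref{6.2} applies. If $a=0$, then $\varphi(X_n)=0$ by Lemmas \ref{3.1} and \ref{3.3}.

Now choose $B\leq G$ and $\pi\in\epi(L,B)$. Let $x=\sum_{\psi\in\cC}e_Ls_\psi^\circ$. Then $\partial(s_Ux)=0$ for all $U\leq E\times L$. Indeed, this is the definition of a null set when $U$ is the graph of an element of $\epi(E,L)$. For any other $U$, either $s_Ue_L=0$ or the thorax of $U$ is smaller than $E$. Using (\ref{absorb}), we deduce that
$$\sum_{\psi\in\cC}M_E^B(\phi,\psi\pi)=\partial(s_\phi e_Bs_\pi^\circ\,x)=0$$
for all $\phi\in\epi(E,B)$. By (\ref{blocks}), the vector $v=\sum_{\psi\in\cC}\widetilde{\psi\pi}$ lies in the radical of $\kay\cX(E,G)$. Its image in $\kay\oo{\cX}(E,G)$ is non-zero, because the coefficient of the class of each $\psi\pi$ is a positive integer. That image lies in the radical of the form $\sum_g\langle\phi,{}^g\psi\rangle$. By (\ref{average}), the form $(\,|\,)$ is degenerate too.
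\end{proof}

\section{Passage to arbitrary characteristic}

We now prove the results stated in Section 1, with $\kay$ arbitrary. All the conditions in the two theorems and in Proposition \ref{2.2} concern one member of $\cK$ at a time. So we may assume that $\cK=\{G\}$. Recall that the {\bf content} of an integer polynomial is the greatest common divisor of its coefficients.

\begin{lem}\label{7.1}
Suppose two integer polynomials have the same complex zeros and their contents are non-zero in $\kay$. Then they have the same zeros over $\kay$.
\end{lem}

\begin{proof}
By the Nullstellensatz, they have the same irreducible factors over $\QQ$. By Gauss's Lemma, apart from their signs and contents, they are products of positive powers of the same primitive integer polynomials.
\end{proof}

Give the indeterminate $\lambda(S)$ weight $\log|S|$. Then $\lambda(L)$ is a monomial of weight $\log|L|$. Put $\ell=\lambda$. In (\ref{gram}), the only terms of weight $\log(|L|/|E|)$ are those with $S=L$. They occur exactly on the diagonal, with coefficient $1$, and all other terms have smaller weight. So $\det M_E^L$ has content $1$. Similarly, each critical polynomial has content $1$.

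By (\ref{blocks}) and Propositions \ref{5.2} and \ref{6.3}, the product of the $\det M_E^L$, over $L\leq G$ and quotients $E$ of $L$, has the same complex zeros as the product of the critical polynomials. Lemma \ref{7.1} and Proposition \ref{2.2} now yield Theorem \ref{1.1}.

For $\Gamma$, the determinants need not have content $1$. The next lemma shows that the primes dividing the content are already excluded by the condition on outer automorphisms.

\begin{lem}\label{7.2}
Let $p$ be a prime which does not divide $|\Out(D)|$ for any section $D$ of $G$. Put $\kappa=\lambda$. Then $p$ does not divide the content of the determinant $\beta$ of the form $(\,|\,)$ on the basis $\oo{\cX}(E,G)$.
\end{lem}

\begin{proof}
For a non-zero rational polynomial $f$, let $v(f)$ be the least $p$-adic valuation of a coefficient. Then $v(fg)=v(f)+v(g)$. We must show that $v(\beta)\leq0$.

By (\ref{average}) and (\ref{blocks}), $\beta=\prod_L\beta_L$, where $L$ runs up to conjugacy over the subgroups having $E$ as a quotient, and $\beta_L$ is the determinant of the matrix with entries
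$$\frac{|E||\Inn(E)|}{|L|^2}\sum_{g\in N_G(L)}M_E^L(\phi,{}^g\psi)\;.$$
Here $\phi$ and $\psi$ run over representatives of the $N_G(L)$-orbits on $\epi(E,L)$. Let $n_L$ be the number of orbits, and let $N_\phi$ be the stabilizer of $\phi$. The terms of greatest weight again lie on the diagonal. Since $|L:N_\phi\cap L|=|\Inn(E)|$, their coefficients are $|\Inn(E)||N_\phi|/|L|=|N_\phi L:L|$. Therefore
\begin{equation}\label{content}
v(\beta_L)\leq n_L\,v(|N_G(L):L|)\;.
\end{equation}

Both groups of order $p^2$ have outer automorphisms of order $p$. So $p^2$ does not divide $|G|$. Suppose $p$ divides $|N_G(L):L|$. Then $L$, $E$ and $\Aut(L)$ have order prime to $p$. So a Sylow $p$-subgroup $P$ of $N_G(L)$ centralizes $L$. Put $L^+=L\times P$. We can identify $\epi(E,L^+)$ with $\epi(E,L)$. By Lemmas \ref{3.1} and \ref{3.3},
$$M_E^{L^+}=(p\kappa(P)-1)M_E^L\;.$$
The Frattini argument gives $N_G(L)=C_G(L)N_G(L^+)$, so the two normalizers induce the same permutation group on $\epi(E,L)$. Hence the matrix for $L^+$ is the matrix for $L$ multiplied by
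$$\frac{p\kappa(P)-1}{p^2\,|N_G(L):N_G(L^+)|}\;.$$
This factor has valuation $-2$. By (\ref{content}), $v(\beta_L\beta_{L^+})=2v(\beta_L)-2n_L\leq0$. Since $L^+$ determines $L$, these pairs of conjugacy classes are mutually disjoint. Every unpaired factor $\beta_L$ satisfies $v(\beta_L)\leq0$, again by (\ref{content}).
\end{proof}

Over the complex numbers, a non-degenerate $G$-invariant form stays non-degenerate on the $G$-fixed subspace. So (\ref{average}) and Propositions \ref{5.2} and \ref{6.3} show that the product of the determinants $\beta$, over the sections $E$, has the same complex zeros as the product of the reduced critical polynomials. When every $|\Out(E)|$ is non-zero in $\kay$, Lemmas \ref{7.1} and \ref{7.2} show that the two products have the same zeros over $\kay$. Theorem \ref{1.2} now follows from Proposition \ref{2.2}.

Part (2) of Corollary \ref{1.3} is immediate. Under the hypothesis of part (1), each $|\Inn(E)|$ is non-zero in $\kay$. The integer removed in reducing a critical polynomial divides $p$ in type (a), and divides $|A|$ in types (b) and (c). So it too is non-zero in $\kay$, and the two criteria coincide.

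\section{The Gram determinants}

The multiplicities of the factors of $\det M_E^L$ can also be calculated. Put $\ell=\lambda$, and let $\kay$ be the field of rational functions over $\QQ$. Define
$$\Pi(F,G)=\prod_I\varphi(I)\;,\qquad\Pi^\flat(F,G)=\prod_{N\unlhd F,\;V\unlhd G}\Pi(F/N,G/V)^{\nu_F(N)\nu_G(V)}$$
where $I$ runs over the subdirect subgroups of $F\times G$, and $\nu_F(N)$ is the value at $(1,N)$ of the M\"{o}bius function of the lattice of normal subgroups of $F$. Each $\varphi(I)$ factorizes along a chief series by Lemmas \ref{3.1} and \ref{3.3}.

\begin{thm}\label{8.1}
We have $\det M_E^L=\prod_Y\Pi^\flat(L/Y,E)$, where $Y$ runs over the normal subgroups of $L$ such that $|L:Y|>|E|$.
\end{thm}

\begin{proof}
Write $\delta_D(F)=\det M_D^F$, an empty determinant being $1$. Let $n_D(F)$ be the number of normal subgroups of $F$ with quotient isomorphic to $D$. Take $\cK$ finite and large enough to include all the groups that occur as objects below. By Theorem \ref{1.1}, $\Lambda$ is semisimple. Let $b_D$ be the central idempotent belonging to thorax $D$, that is, the difference between the unity elements of the corresponding consecutive ideals in Proposition \ref{2.2}. Then $b_D^\circ=b_D$.

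By (\ref{trace}), $\Pi(F,G)$ is the determinant of the form $\tr(x^\circ y)$ on the round basis of $e_F\Lambda(F,G)e_G$. Two unitriangular changes take that basis to the basis consisting of the elements $b_De_Fs_\phi^\circ s_\psi e_G$, where $(\phi,\psi)$ runs over the $\Aut(D)$-orbits on $\epi(D,F)\times\epi(D,G)$. Elements with different $D$ are orthogonal. For fixed $D$, the pairing of $(\phi,\psi)$ with $(\phi',\psi')$ is
$$\tr\big(b_D(s_\phi e_Fs_{\phi'}^\circ)(s_{\psi'}e_Gs_\psi^\circ)\big)=\sum_{\theta,\alpha\in\Aut(D)}\tr(b_Ds_\theta)\,M_D^F(\phi,\alpha\phi')\,M_D^G(\theta\psi,\alpha\psi')\;.$$
This is the matrix of $M_D^F\otimes M_D^G$, taken over $\kay\Aut(D)$, composed with the action of a central element of $\kay\Aut(D)$ that is independent of $F$ and $G$. Let $c_D$ be the determinant of that element in the regular representation. Since $\kay\,\epi(D,F)$ is free of rank $n_D(F)$,
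$$\Pi(F,G)=\prod_D\delta_D(F)^{n_D(G)}\,\delta_D(G)^{n_D(F)}\,c_D^{\,n_D(F)n_D(G)}\;.$$

The sum $\sum_N\nu_F(N)n_D(F/N)$ is $1$ when $F\cong D$ and is $0$ otherwise. Writing $\delta_D^\flat(F)=\prod_N\delta_D(F/N)^{\nu_F(N)}$, we obtain $\Pi^\flat(F,E)=\delta_E^\flat(F)\,\delta_F^\flat(E)$ whenever $F\not\cong E$. But $\delta_D^\flat(F)=1$ when $|F|\leq|D|$. So $\delta_E^\flat(F)$ is $\Pi^\flat(F,E)$ when $|F|>|E|$ and is $1$ otherwise. Finally, $\delta_E(L)=\prod_{Y\unlhd L}\delta_E^\flat(L/Y)$ by M\"{o}bius inversion.
\end{proof}

\section{Some special cases}

In the three numbered statements below, $\kay$ has characteristic zero and the values of $\ell$ are non-zero. So $\Lambda$ and $\Gamma$ are subject to the same criterion.

\begin{cor}\label{9.1}
Let $\cK=\{G\}$ with $G$ nilpotent. Let $n_p$ be the greatest rank of an elementary abelian $p$-section of $G$. Then $\Lambda$ is semisimple if and only if $\ell(C_p)\notin\{1,p,\ldots,p^{2n_p-2}\}$ for every prime $p$ dividing $|G|$.
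\end{cor}

\begin{proof}
Only type (b) matters, and $A\cong C_p$ has trivial action. Write $|Z^1(H,A)|=p^z$. Then $A\times H$ has a quotient $C_p^{z+1}$ and a subgroup $C_p^{r+1}$, so $z+r\leq2n_p-2$. Every exponent in the range is attained with $H=C_p^z$ and $0\leq r\leq z<n_p$.
\end{proof}

For cyclic groups, the condition is $\ell(C_p)\neq1$. That hypothesis should be added to \cite[1.4]{BO20}, in agreement with \cite[3.7]{BO20}.

\begin{example}\label{9.2}
Let $\cK=\{A_5\}$. Write $x$, $y$, $z$, $w$ for the values of $\ell$ at $C_2$, $C_3$, $C_5$, $A_5$. Then $\Lambda$ is semisimple if and only if $x\notin\{1,2,-2,4\}$, $y\notin\{1,3\}$, $z\notin\{1,5\}$ and
$$w-5x^2y-6xz-10xy+60x+20y-60\neq0\;.$$
\end{example}

\begin{proof}
The sections of prime order give $x-1$, $y-1$, $z-1$. The section $C_2\times C_2$ gives $x-2$ and $x-4$. The sections $S_3$, $D_{10}$, $A_4$ give $y-3$, $z-5$, $x^2-4$. The displayed expression is $\varphi(A_5)$, which is the only contribution of type (c).
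\end{proof}

\begin{example}\label{9.3}
Let $\cK=\{C_2\times C_2\}$ and $\ell(C_2)=4$. Then the trivial $\Lambda$-module of \cite[Section 8]{BO20} is projective, but $\Lambda$ is not semisimple.
\end{example}

\begin{proof}
By \cite[8.6]{BO20}, the trivial module is projective whenever $\varphi$ is non-zero on all the subgroups of the members of $\cK$. Here the values are $1$, $3$, $6$. On the other hand,
$$M_{C_2}^{C_2\times C_2}=\begin{pmatrix}2&-1&-1\\-1&2&-1\\-1&-1&2\end{pmatrix}$$
is singular.
\end{proof}

So, in contrast with the biset category, projectivity of the trivial module does not imply semisimplicity. The example also explains our choice of Gram matrix. The matrices $T_E^L$ of \cite[Section 7]{BO20} take the coefficient of $\Delta(E)$ in the round basis instead of the square basis. In this example they are all invertible, $T_{C_2}^{C_2\times C_2}$ being twice the identity. Thus, contrary to \cite[7.3]{BO20}, their invertibility does not suffice. The main theorem of that paper remains valid, and it is a special case of Theorem \ref{1.1}.

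Finally, let $\kay$ be any field and put $\kappa=1$. Every non-cyclic group has a section that is either $C_p\times C_p$ or a non-abelian group $C_p\rtimes C_{p'}$, with $p$ and $p'$ prime. Either section yields the critical polynomial $\lambda(C_p)-p$, whose reduction $\lambda(C_p)-1$ vanishes at $\kappa$. For cyclic groups, the reduced critical polynomials take only the values $1$ and $p-1=|\Out(C_p)|$. So Theorem \ref{1.2} recovers the theorem of Bouc and Barker: the $\kay$-linear biset category on $\cK$ is locally semisimple if and only if every $G\in\cK$ is cyclic with $|\Aut(G)|\neq0$ in $\kay$.

\begin{thebibliography}{Mun55}

\bibitem[Bar08]{Bar08} L. Barker, {\it Rhetorical biset functors, rational $p$-biset functors and their semisimplicity in characteristic zero}, J. Algebra {\bf 319}, 3810--3853 (2008).

\bibitem[BO20]{BO20} L. Barker, \.{I}. A. \"{O}\u{g}\"{u}t, {\it Semisimplicity of some deformations of the subgroup category and the biset category}, arXiv:2001.02608 (January 2020).

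\bibitem[BD13]{BD13} R. Boltje, S. Danz, {\it A ghost algebra of the double Burnside algebra in characteristic zero}, J. Pure Appl. Algebra {\bf 217}, 608--635 (2013).

\bibitem[Bou96]{Bou96} S. Bouc, {\it Foncteurs d'ensembles munis d'une double action}, J. Algebra {\bf 183}, 664--736 (1996).

\bibitem[DL03]{DL03} E. Detomi, A. Lucchini, {\it Crowns and factorization of the probabilistic zeta function of a finite group}, J. Algebra {\bf 265}, 651--668 (2003).

\bibitem[Gas59]{Gas59} W. Gasch\"{u}tz, {\it Die Eulersche Funktion endlicher aufl\"{o}sbarer Gruppen}, Illinois J. Math. {\bf 3}, 469--476 (1959).

\bibitem[Kno07]{Kno07} F. Knop, {\it Tensor envelopes of regular categories}, Adv. Math. {\bf 214}, 571--617 (2007).

\bibitem[Kno21]{Kno21} F. Knop, {\it The subobject decomposition in enveloping tensor categories}, arXiv:2103.08686.

\bibitem[Kno22]{Kno22} F. Knop, {\it Multiplicities and dimensions in enveloping tensor categories}, arXiv:2209.10337.

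\bibitem[MS94]{MS94} P. Martin, H. Saleur, {\it Algebras in higher-dimensional statistical mechanics: the exceptional partition (mean field) algebras}, Lett. Math. Phys. {\bf 30}, 179--185 (1994).

\bibitem[Mun55]{Mun55} W. D. Munn, {\it On semigroup algebras}, Proc. Cambridge Philos. Soc. {\bf 51}, 1--15 (1955).

\bibitem[Ogu21]{Ogu21} \.{I}. A. \"{O}\u{g}\"{u}t, {\it Semisimplicity of the deformations of the subcharacter algebra of an abelian group}, arXiv:2103.00003.

\bibitem[Rog19]{Rog19} B. Rognerud, {\it Around evaluations of biset functors}, Ann. Inst. Fourier {\bf 69}, 805--843 (2019).

\end{thebibliography}

\end{document}
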